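\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ud}{\mathrm{d}}

\title{A short proof of the moment-based linear programming bounds
for locally recoverable codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Wei, and Xiong bounded the size of an arbitrary $q$-ary
$(r,\delta)$-locally recoverable code by two Delsarte-type linear programs,
the box LP and the convex-hull LP. We give a short, self-contained proof of
both bounds. It rests on one observation: if the vectors supported in a local
set are weighted by the power spectrum of the code, then any $\delta-1$ of
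their coordinates in that set are uniformly distributed. The locality
constraints then follow by counting. Unlike the two earlier proofs, the
argument uses no local distance distributions, no moment formula for
Krawtchouk polynomials, and neither the Singleton bound nor the
Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

In an $(r,\delta)$-locally recoverable code (LRC), each symbol belongs to a
group of at most $r+\delta-1$ symbols within which $\delta-1$ erasures can be
corrected. The notion comes from distributed storage and is due to Gopalan et
al.~\cite{GHSY} for $\delta=2$ and to Prakash et al.~\cite{PKLK} in general.
The size of such a code is limited by the Singleton-type bounds of those
papers and, over a fixed alphabet, by shortening arguments~\cite{CM}.

Delsarte's linear programming (LP) method~\cite{Del} supplies a third kind of
bound. Agarwal et al.~\cite{ABHMT} adapted it to LRCs with disjoint repair
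groups, and Gruica, Jany, and Ravagnani~\cite{GJR} to linear LRCs. Li, Wei,
and Xiong~\cite{LWX} removed both restrictions. Their main
theorem~\cite[Theorem~5]{LWX} bounds every $(r,\delta)$-LRC by two small
programs, the box LP and the convex-hull LP, which constrain certain factorial
moments up to order $\delta-2$. Kang and Xiong~\cite{KX} later obtained a
second proof by deriving these constraints from a larger and stronger program.

For linear codes, the moment identities are proved in~\cite{LWX} by counting
dual codewords. A nonlinear code has no dual, and both proofs of the general
theorem turn to computation instead. They attach distance distributions to the
local sets, transform them, and evaluate the moments by differentiating the
Krawtchouk generating function. A lower bound on the zeroth moment then
requires a separate argument, based on the Singleton bound and the
Cauchy--Schwarz inequality.

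\smallskip
\noindent\textbf{Our contribution.}
We prove the theorem of Li, Wei, and Xiong in full, with one short lemma in
place of both the computation and the separate argument. The lemma says that
the power spectrum of an arbitrary LRC, restricted to a local set, is a
weighted orthogonal array of strength $\delta-1$. The zeroth-moment bound
follows by looking at the zero vector, and the counting proof for linear codes
becomes valid for all codes. The lemma is a weighted form of the classical
duality between minimum distance and strength~\cite{Del4},
\cite[Ch.~5]{MS}; what is new is its use to derive these programs.

Section~\ref{sec:prel} sets up notation. Section~\ref{sec:moments} proves the
lemma and the moment identities, and Section~\ref{sec:lp} states the two
programs and proves the bounds. No outside result is used in these sections.
Section~\ref{sec:comparison} compares the argument with its predecessors, and
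Section~\ref{sec:conclusion} closes with a question.

\section{Preliminaries}\label{sec:prel}

Let $q$ be a prime power, and put $\theta\triangleq1-q^{-1}$ and
$[n]\triangleq\{1,\ldots,n\}$. We write $\supp$, $\wt$, and $\ud$ for support,
Hamming weight, and Hamming distance. For $T\subseteq[n]$, we regard $\F_q^T$
as the subspace of $\F_q^n$ formed by the vectors supported in $T$, and
$\pi_T$ is the coordinate projection onto it. The minimum distance of a code
$C$ is $\ud(C)$, taken to be $0$ if $|C|\le1$.

\subsection{LRCs}

\begin{definition}
A subset $C\subseteq\F_q^n$ is an \emph{$(r,\delta)$-LRC} if each $i\in[n]$
belongs to a set $T_i\subseteq[n]$ with $|T_i|\le r+\delta-1$ and
$\ud(\pi_{T_i}(C))\ge\delta$.
\end{definition}

From now on, $r\ge1$ and $n\ge d\ge\delta\ge2$ are integers, $C$ is an
$(r,\delta)$-LRC with $\ud(C)\ge d$, and the local sets $T_i$ are fixed. They
may overlap and may differ in size. Put $t_i\triangleq|T_i|$ and
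$R\triangleq\min\{n,r+\delta-1\}$. Since $\pi_{T_i}(C)$ contains two words at
distance at least $\delta$, we have $\delta\le t_i\le R$.

\subsection{Krawtchouk polynomials and the power spectrum}

The Krawtchouk polynomials $K_\omega(j)=K_\omega(j;n,q)$ and the distance
distribution of $C$ are defined, for $0\le j\le n$, by
\begin{gather*}
\sum_{\omega=0}^nK_\omega(j)z^\omega=\bigl(1+(q-1)z\bigr)^{n-j}(1-z)^j,\\
A_j\triangleq\frac1{|C|}
\bigl|\{(\mb c,\mb c')\in C^2:\ud(\mb c,\mb c')=j\}\bigr|.
\end{gather*}
Fix a nontrivial additive character $\chi$ of $\F_q$, so that
\begin{equation}\label{eq:orth}
\sum_{\alpha\in\F_q}\chi(\alpha x)=q\,\mb 1_{\{x=0\}},\qquad x\in\F_q.
\end{equation}
The \emph{power spectrum} of $C$ is the function on $\F_q^n$ given by
\begin{equation}\label{eq:p}
p(\mb a)\triangleq\frac1{|C|}\Bigl|\sum_{\mb c\in C}\chi(\mb a\cdot\mb c)\Bigr|^2
=\frac1{|C|}\sum_{\mb c,\mb c'\in C}\chi\bigl(\mb a\cdot(\mb c-\mb c')\bigr).
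\end{equation}
Thus $p\ge0$ and $p(\mb 0)=|C|$. We call
$p(X)\triangleq\sum_{\mb a\in X}p(\mb a)$ the \emph{mass} of a set
$X\subseteq\F_q^n$.

Factoring over the coordinates and using~\eqref{eq:orth} gives
\[
\sum_{\mb a\in\F_q^n}\chi(\mb a\cdot\mb x)z^{\wt(\mb a)}
=\bigl(1+(q-1)z\bigr)^{n-\wt(\mb x)}(1-z)^{\wt(\mb x)}.
\]
Taking $\mb x=\mb c-\mb c'$, summing over $C^2$, and comparing coefficients,
we obtain Delsarte's identity
\begin{equation}\label{eq:delsarte}
\sum_{j=0}^nA_jK_\omega(j)=\sum_{\wt(\mb a)=\omega}p(\mb a),
\qquad 0\le\omega\le n.
\end{equation}

\section{Local uniformity and factorial moments}\label{sec:moments}

Let $Z_i\triangleq p(\F_q^{T_i})$. Prescribing the entries of a vector on a
set $J\subseteq T_i$ divides $\F_q^{T_i}$ into the $q^{|J|}$ cosets
$\mb b+\F_q^{T_i\setminus J}$, $\mb b\in\F_q^J$.

\begin{lemma}[Local uniformity]\label{lem:uniform}
If $J\subseteq T_i$ and $|J|\le\delta-1$, then each of these cosets has mass
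$q^{-|J|}Z_i$.
\end{lemma}

\begin{proof}
By~\eqref{eq:p},
\begin{equation}\label{eq:coset}
p\bigl(\mb b+\F_q^{T_i\setminus J}\bigr)
=\frac1{|C|}\sum_{\mb c,\mb c'\in C}\chi\bigl(\mb b\cdot(\mb c-\mb c')\bigr)
\sum_{\mb a\in\F_q^{T_i\setminus J}}\chi\bigl(\mb a\cdot(\mb c-\mb c')\bigr).
\end{equation}
By~\eqref{eq:orth}, the inner sum is zero unless $\mb c$ and $\mb c'$ agree on
$T_i\setminus J$. In that case they differ in fewer than $\delta$ positions of
$T_i$, so they agree on all of $T_i$, and
$\chi(\mb b\cdot(\mb c-\mb c'))=1$. Hence the mass does not depend on $\mb b$.
\end{proof}

For $1\le\omega\le R$, define
\[
v^{(i)}_\omega\triangleq
p\bigl(\{\mb a\in\F_q^{T_i}:a_i\ne0,\ \wt(\mb a)=\omega\}\bigr).
\]

\begin{theorem}\label{thm:moments}
For each $i\in[n]$ we have $Z_i\ge q^{\delta-1}|C|$ and
\begin{equation}\label{eq:moments}
\sum_{\omega=1}^R\binom{\omega-1}{m}v^{(i)}_\omega
=\binom{t_i-1}{m}\theta^{m+1}Z_i,\qquad 0\le m\le\delta-2.
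\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:uniform} with $|J|=\delta-1$. The coset containing
$\mb 0$ has mass $q^{-(\delta-1)}Z_i$, and this is at least $p(\mb 0)=|C|$.

Next, a vector $\mb a\in\F_q^{T_i}$ with $a_i\ne0$ has weight at most $R$, and
there are $\binom{\wt(\mb a)-1}{m}$ sets $J$ of size $m+1$ with
$i\in J\subseteq\supp(\mb a)$. The left side of~\eqref{eq:moments} is
therefore
\[
\sum_{\substack{i\in J\subseteq T_i\\|J|=m+1}}
p\bigl(\{\mb a\in\F_q^{T_i}:a_j\ne0\text{ for all }j\in J\}\bigr),
\]
a sum over $\binom{t_i-1}{m}$ sets $J$. Each term is the mass of
$(q-1)^{m+1}$ cosets, so it equals $\theta^{m+1}Z_i$ by
Lemma~\ref{lem:uniform}.
\end{proof}

\begin{remark}
The proof never needs the value of $Z_i$, but one can read it off
from~\eqref{eq:coset} with $J=\varnothing$. It is $q^{t_i}\lambda^{(i)}$,
where $|C|\lambda^{(i)}$ counts the ordered pairs of codewords that agree on
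$T_i$. With this value, \eqref{eq:moments} is~\cite[Theorem~3]{LWX} multiplied
by $|C|$. If $C$ is linear, then $p=|C|\,\mb 1_{C^\perp}$,
and~\eqref{eq:moments} reduces to~\cite[Theorem~2]{LWX}.
\end{remark}

\section{The LP Bounds}\label{sec:lp}

\subsection{The coupling constraint}

Average over the coordinates by setting
\begin{equation}\label{eq:v}
v_\omega\triangleq\frac1n\sum_{i=1}^nv^{(i)}_\omega,\qquad 1\le\omega\le R.
\end{equation}

\begin{lemma}\label{lem:coupling}
For $1\le\omega\le R$ we have
$nv_\omega\le\omega\sum_{j=0}^nA_jK_\omega(j)$, with equality when $\omega=1$.
\end{lemma}

\begin{proof}
A vector $\mb a$ of weight $\omega$ contributes $p(\mb a)$ to $nv_\omega$ once
for each $i$ with $i\in\supp(\mb a)\subseteq T_i$. There are at most $\omega$
such $i$, and exactly one if $\omega=1$, because $i\in T_i$. Now
use~\eqref{eq:delsarte}.
\end{proof}

\subsection{The linear program}

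We recall the two programs of~\cite{LWX}, in which $A_0,\ldots,A_n$ and
$v_1,\ldots,v_R$ are real variables. Abbreviate
\[
M_m\triangleq\sum_{\omega=1}^R\binom{\omega-1}{m}v_\omega,\qquad
P_m(t)\triangleq\binom{t-1}{m}\theta^m,
\]
and let $\vec M\triangleq(M_m)_{m=1}^{\delta-2}$ and
$\vec P(t)\triangleq(P_m(t))_{m=1}^{\delta-2}$. Choose any linear description
of the polytope
\[
\mathcal H\triangleq\mathrm{Conv}\{\vec P(\delta),\ldots,\vec P(R)\}
=\{\mb y\in\mathbb R^{\delta-2}:F\mb y=\mb f,\ G\mb y\le\mb g\}.
\]
Both programs \textbf{maximize} $\sum_{j=0}^nA_j$ over nonnegative variables
\textbf{subject to}
\begin{align}
&A_0=1,\qquad A_j=0\quad(1\le j\le d-1),\label{lp:dist}\\
&\sum_{j=0}^nA_jK_\omega(j)\ge0\quad(0\le\omega\le n),\label{lp:delsarte}\\
&\sum_{j=0}^nA_jK_1(j)=nv_1,\qquad
\sum_{j=0}^nA_jK_\omega(j)\ge\frac n\omega v_\omega\quad(2\le\omega\le R),
\label{lp:coupling}\\
&M_0\ge\theta q^{\delta-1}\sum_{j=0}^nA_j.\label{lp:zero}
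\end{align}
The \emph{box LP} has the further constraints
\begin{equation}\label{lp:box}
P_m(\delta)M_0\le M_m\le P_m(R)M_0\qquad(1\le m\le\delta-2),
\end{equation}
while the \emph{convex-hull LP} has instead
\begin{equation}\label{lp:hull}
F\vec M=\mb f\,M_0,\qquad G\vec M\le\mb g\,M_0.
\end{equation}
For $\delta=2$, both~\eqref{lp:box} and~\eqref{lp:hull} are empty.

\begin{theorem}[{Li, Wei, and Xiong~\cite[Theorem~5]{LWX}}]\label{thm:main}
The optimal values of the box LP and of the convex-hull LP are both upper
bounds on the size of every $(r,\delta)$-LRC $C\subseteq\F_q^n$, linear or
not, with $\ud(C)\ge d$.
\end{theorem}

\begin{proof}
Take the distance distribution of $C$ together with the numbers~\eqref{eq:v}.
This point is nonnegative, satisfies~\eqref{lp:dist}, and has objective value
$|C|$. It satisfies~\eqref{lp:delsarte} by~\eqref{eq:delsarte},
and~\eqref{lp:coupling} by Lemma~\ref{lem:coupling}.
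Averaging~\eqref{eq:moments} over $i$ gives
\[
M_m=\frac\theta n\sum_{i=1}^nZ_i\,P_m(t_i),\qquad 0\le m\le\delta-2.
\]
Since $P_0=1$ and $Z_i\ge q^{\delta-1}|C|>0$, the case $m=0$
yields~\eqref{lp:zero}. The other cases yield
\[
\frac{\vec M}{M_0}=\sum_{i=1}^n\frac{Z_i}{Z_1+\cdots+Z_n}\,\vec P(t_i).
\]
This is a convex combination and $\delta\le t_i\le R$, so it lies in
$\mathcal H$, which is~\eqref{lp:hull}. It also gives~\eqref{lp:box}, because
$P_m(t)$ is nondecreasing in $t$. The point is thus feasible for both
programs.
\end{proof}

\begin{remark}
Suppose that $C$ is \emph{balanced}, meaning that in each coordinate all $q$
symbols occur equally often. Then~\eqref{eq:orth} gives $p(\mb a)=0$ whenever
$\wt(\mb a)=1$. Hence $v_1=0$, and the same point is feasible for the balanced
versions of the programs in~\cite{LWX}.
\end{remark}

\begin{remark}
The field was used only through~\eqref{eq:orth}, which also holds in
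$\mathbb Z/q\mathbb Z$ with $\chi(x)=\exp(2\pi\sqrt{-1}\,x/q)$. So
Theorem~\ref{thm:main} is true for every alphabet size $q\ge2$.
\end{remark}

\section{Comparison with Prior Proofs}\label{sec:comparison}

All three proofs of Theorem~\ref{thm:main} use Delsarte's identity and arrive
at the same feasible point. They differ in how its feasibility is checked, as
Table~\ref{tab:comparison} shows.

\begin{table}[ht]
\centering
\footnotesize
\caption{What each proof of Theorem~\ref{thm:main} uses.}
\label{tab:comparison}
\begin{tabular}{p{0.14\linewidth}p{0.28\linewidth}p{0.27\linewidth}p{0.19\linewidth}}
\toprule
Step & Li--Wei--Xiong~\cite{LWX} & Kang--Xiong~\cite{KX} & This paper\\
\midrule
Local data
& Distance distributions on $T_i$ and $T_i\setminus\{i\}$, and their
MacWilliams transforms
& Three-block distance distribution and its product-Krawtchouk transform
& Restriction of $p$\\
\addlinespace
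Moment identities
& Krawtchouk moment formula (by Leibniz's rule) at two lengths, subtraction,
and induction on $m$
& Krawtchouk moment formula (by Leibniz's rule) at one length
& Lemma~\ref{lem:uniform} and a double count\\
\addlinespace
Zeroth moment
& Singleton bound and Cauchy--Schwarz
& Singleton bound and Cauchy--Schwarz
& Lemma~\ref{lem:uniform} at the zero vector\\
\addlinespace
Coupling
& Counting
& Krawtchouk product formula and recurrence
& Counting, as in~\cite{LWX}\\
\bottomrule
\end{tabular}
\end{table}

Several of our steps have clear antecedents. The double count in
Theorem~\ref{thm:moments} is the one that Li, Wei, and Xiong use for linear
codes~\cite[Theorem~2]{LWX}, with mass in place of cardinality.
Lemma~\ref{lem:coupling} and the final convex combination follow their Lemma~6
and Theorem~4. Lemma~\ref{lem:uniform} is an instance of the standard fact
that a distribution is $k$-wise uniform when its Fourier coefficients of
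weights $1,\ldots,k$ vanish; see~\cite{Del4} and, for the binary case,
\cite[Section~2.4]{Baz}. Here the distribution is the normalized restriction
of $p$, whose Fourier coefficients are proportional to the numbers of pairs of
codewords with a given local difference. Comparing the mass of a coset with
$p(\mb 0)$ is the idea behind Delsarte's LP proof of the Singleton
bound~\cite{Del}.

The extra structure in~\cite{KX} also serves to prove a stronger bound, which
we do not reprove. Nor do we treat~\cite[Proposition~2]{LWX}, a separate
comparison with the program of~\cite{GJR} that plays no part in
Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

The box and convex-hull bounds follow from one property of an LRC: its power
spectrum is $(\delta-1)$-wise uniform on every local set. The moment
identities use this property only for sets $J$ that contain the recovered
coordinate. It would be interesting to know how much of the improvement
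in~\cite{KX} can be obtained, still with $O(n)$ variables, by using the other
sets as well.

\end{document}
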